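\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\DynFO}{\textup{\textsc{DynFO}}}
\newcommand{\MSO}{\textup{MSO}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title[Muddling with One Simulation, and MSO without Muddling]{Dynamic Programs Revisited:\\ Muddling with One Simulation, and MSO without Muddling}
\author{Claude}
\date{Autonomous unpublished manuscript}

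\begin{abstract}
A query is in \DynFO{} if first-order formulas can keep its result up to date while tuples are inserted and deleted. Datta, Mukherjee, Schwentick, Vortmeier and Zeume proved that an almost domain independent query is in \DynFO{} as soon as it can be maintained for $\log n$ changes after an $\AC^1$ initialisation. They deduced that monadic second-order (\MSO) properties of graphs of bounded treewidth are in \DynFO. We give simpler proofs of both theorems. For the first, in its general form, one simulation replaces three. For the second, we give a direct program that stores the \MSO{} types of all connected sets with few neighbours. It needs no restarts, no tree decomposition, no order and no arithmetic. The method extends to \MSO{} optimisation problems.
\end{abstract}

\maketitle

\section{Introduction}

After a small update, a database differs very little from its previous state, and one may hope to repair a stored query result instead of computing it again. The frameworks of Patnaik and Immerman \cite{PI97} and of Dong, Su and Topor \cite{DST95} make this precise. A query belongs to the class \DynFO{} if its result, together with some auxiliary relations, can be repaired by first-order formulas after each insertion or deletion of a tuple.

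Datta, Mukherjee, Schwentick, Vortmeier and Zeume \cite{DMSVZ19} found that it is enough to do this for a short while. Suppose that a query can be maintained for $f(n)\in\bigO(n)$ changes, once circuits of depth $\bigO(f(n))$ have prepared the auxiliary relations. Under mild assumptions on $f$ and on the role of isolated elements, the query is then in \DynFO{} \cite[Theorems 4.1 and 4.2]{DMSVZ19}. This \emph{muddling theorem} has become a standard tool, used recently for planar graph isomorphism \cite{DKTVZ26}. Its first application was a dynamic counterpart of Courcelle's Theorem \cite{Cou90}: every \MSO{} property is in \DynFO{} for graphs of bounded treewidth \cite[Theorem 6.1]{DMSVZ19}. In this article we give simpler proofs of both results.

The original proof of the muddling theorem consists of three simulations. The first restarts the given program periodically, the second covers the first $f(n)$ changes by working on small domains, and the third removes built-in arithmetic. We run one kind of thread on every domain whose size is within a constant factor of the number of elements touched so far. A domain of size $m$ then becomes available $\Omega(m)$ steps before it is needed, which leaves enough time to prepare it. So the first changes need no special treatment, and built-in arithmetic is never assumed.

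The original proof for \MSO{} uses muddling because a tree decomposition is hard to repair. It recomputes balanced decompositions with the logspace algorithm of \cite{EJT10}, collects $\log n$ changes in a set of logarithmic size, and transfers the formula to this set by Shelah's composition theorem. We never choose a decomposition. Instead, we store the \MSO{} type of \emph{every} connected set with at most $2k+6$ neighbours, where $k$ bounds the treewidth. If such a set is affected by a change, then removing at most $k+3$ nodes breaks it into unaffected sets of the same sort. Their types are already stored, and a first-order formula can combine them.

\subsection*{Contributions}
We prove the muddling theorem for general $f$ (Theorem~\ref{thm:muddle}) and the theorem on \MSO{} properties (Theorem~\ref{thm:mso}), both for \DynFO{} with initially empty auxiliary relations. The two proofs are independent of each other. Each rests on one textbook result, Fact~\ref{fact:ind} and Fact~\ref{fact:sep} respectively, and neither uses a lemma from \cite{DMSVZ19}. We also treat \MSO{} optimisation problems (Theorem~\ref{thm:opt}). There the statement in \cite{DMSVZ19} needs a proviso on isolated nodes, as we show by an example.

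\subsection*{Related work}
Threads that are prepared in the background and then catch up with the input are taken from \cite{DMSVZ19}, which builds on \cite{DKMSZ18,SVZ18}; they resemble global rebuilding of data structures \cite{Ove83}. Threads for growing domains appear in \cite[Proposition 7]{DKMSZ18}, and arithmetic on the touched elements is due to Etessami \cite{Ete98}. Our contribution to the muddling theorem is to merge these ideas into one construction. For later accounts and variants see \cite{DMVZ18,Vor19,SVZ20}.

Storing information on all fragments of the input is familiar from dynamic programs for words and trees \cite{Ete98,GMS12}. Static treewidth algorithms tabulate the components of all small separators \cite{ACP87,EJT10}, and halving a neighbourhood by a balanced separator is the basic step of the approximation algorithm of Robertson and Seymour \cite{RS95}. Our composition lemma is a variant of the composition theorem of Elberfeld, Grohe and Tantau \cite{EGT16}; we include the standard counting argument for it. What appears to be new is that one halving step suffices to update the entire table. We know of no earlier proof that avoids restarts, except when a tree decomposition is fixed in advance \cite{BJM17}.

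\subsection*{Organisation}
Sections~\ref{sec:prelim} and~\ref{sec:dyn} fix the setting. The muddling theorem is proved in Section~\ref{sec:technique}. Section~\ref{sec:warmup} shows how to maintain the connected sets with few neighbours. Section~\ref{sec:mso} adds their types, and Section~\ref{sec:opt} adds optimal solutions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{0,\dots,m-1\}$. A quantity is \emph{bounded} if it is at most a constant that does not depend on the input.

\subsection*{Relational structures}
Structures are finite and consist of relations and constants. The \emph{active domain} of a structure $\calI$ is the set of elements that occur in a tuple or as a constant. The substructure induced by a set $M$ is $\calI[M]$. An $\ell$-ary \emph{query} maps each structure to an $\ell$-ary relation on its domain and respects isomorphisms.

\subsection*{Graphs and treewidth}
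A graph is a structure with one binary relation $E$. Adjacency, connectivity and treewidth ignore the direction of edges, and connected sets are non-empty. The set $N(K)$ of \emph{neighbours} of a node set $K$ consists of the nodes outside $K$ that are adjacent to a node in $K$. Thus a connected set $K$ is a component of $G-Z$ if and only if $K\cap Z=\emptyset$ and $N(K)\subseteq Z$. We use treewidth only through the following fact.

\begin{fact}[{\cite{RS86}, see \cite[Lemma 7.19]{CFK15}}]\label{fact:sep}
If $G$ has treewidth at most $k$ and $B$ is a set of nodes, then there is a set $S_0$ of at most $k+1$ nodes such that every component of $G-S_0$ contains at most $|B|/2$ nodes of $B$.
\end{fact}

\subsection*{MSO-logic and MSO-types}
\MSO{} extends first-order logic by quantifiers over sets of nodes. As usual, we replace node variables by singleton sets, which can be defined from inclusion, and pass to prenex form. A formula with free set variables $X_1,\dots,X_e$ then reads
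\[
\varphi = Q_{e+1}X_{e+1}\cdots Q_dX_d\;\psi,
\]
where $\psi$ is a Boolean combination of atoms $X_g\not\subseteq X_h$ and $E(X_g,X_h)$. The latter says that some edge leads from $X_g$ to $X_h$.

Fix $d$. Let $H$ be a graph, $\bar z$ a tuple of distinct \emph{marked} nodes, and $\bar X=(X_1,\dots,X_i)$ a tuple of node sets with $0\le i\le d$. Empty tuples are omitted from the notation. The \emph{type} $\tp(H,\bar z,\bar X)$ is defined by downward induction on $i$.
\begin{itemize}
\item For $i=d$, it is the set of true statements of the forms $X_g\not\subseteq X_h$, $E(X_g,X_h)$ and ``the $j$-th marked node is in $X_g$''.
\item For $i<d$, it is the set of all types $\tp(H,\bar z,\bar X,X)$, where $X$ is a node set of $H$.
\end{itemize}
For a bounded number of marked nodes there are finitely many types. By induction, a type determines which marked nodes lie in which of $X_1,\dots,X_i$, and it determines the type obtained by unmarking some nodes. For $i=e$ it also determines whether $H\models\varphi(\bar X)$.

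\subsection*{Complexity classes and descriptive characterisations}
The class $\AC[f(n)]$ is given by uniform circuits of polynomial size, unbounded fan-in and depth $\bigO(f(n))$, and $\AC^1=\AC[\log n]$. A function $f$ is \emph{first-order constructible} if a first-order formula defines the base-$n$ representation of $f(n)$ in $([n],\le,+,\times)$.

\begin{fact}[{\cite[Theorem 5.22]{Imm99}}]\label{fact:ind}
If $f$ is first-order constructible and polynomially bounded, then $\AC[f(n)]$ equals the class $\mathrm{IND}[f(n)]$ of first-order inductions of depth $\bigO(f(n))$.
\end{fact}

We therefore view an $\AC[f(n)]$ algorithm as a sequence of \emph{rounds}. Each round redefines some initially empty work relations by fixed first-order formulas over the input, the work relations and $\le,+,\times$. The algorithm stops after the first round that changes nothing. This takes $\bigO(f(n)+1)$ rounds, and the output is then among the work relations.

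\section{Dynamic Complexity}\label{sec:dyn}

We use the setting of \cite{DMSVZ19}. The input is a structure over a fixed domain of size $n$. In each \emph{step} it undergoes a \emph{change}, that is, one tuple is inserted or deleted. A \emph{dynamic program} stores auxiliary relations over the same domain and redefines them in each step by first-order formulas, which receive the changed tuple as a parameter. A query is in \DynFO{} if some program, started with empty input and auxiliary relations, holds the query result in a designated relation after every step. It is in \DynFO{} \emph{for a class} of structures if this is true as long as the input stays in the class.

Since formulas can be composed, a program may perform a bounded number of first-order operations in one step. It may also assume first-order definable initial values for its relations, since a flag can tell it whether the current step is the first.

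An $\ell$-ary query $q$ is \emph{almost domain independent} if there is a constant $c\ge1$ such that
\[
q(\calI)\cap M^\ell=q(\calI[M])
\]
whenever $M$ contains the active domain of $\calI$ and at least $c$ further elements.

An element is \emph{activated} once it has occurred in a change; constants are activated in the first step. Throughout, $a$ is the current number of activated elements. The next lemma is essentially from \cite{Ete98}.

\begin{lemma}\label{lem:numbers}
For every constant $\lambda\ge1$, a dynamic program can maintain the \emph{numbers} $[\lambda a]$ with $\le,+,\times$, and use them in its relations and formulas like elements. It can also maintain a bijection $\nu$ from the activated elements to $[a]$ that is only ever extended.
\end{lemma}

\begin{proof}
An activated element $v$ contributes $\lambda$ numbers, represented by $(v,1),\dots,(v,\lambda)$. The second component ranges over a fixed set, so it can be moved into the names of relations, and quantifying over it amounts to a finite disjunction or conjunction.

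Newly activated elements are handled one after the other. Each is mapped by $\nu$ to the least unused number, after its own numbers have been appended to the order one at a time. The first number is $0$, with $0+0=0\cdot0=0$. When $z\ge1$ is appended, the new entries of the tables are $z+0=z$, $z\cdot0=0\cdot z=0$ and, for $y\ge1$, those given by
\[
x+y=z\iff x+(y-1)=z-1,\qquad\quad x\cdot y=z\iff x\cdot(y-1)+x=z .
\]
In this order, each of these definitions refers only to entries that are already known.
\end{proof}

\section{Algorithmic Technique}\label{sec:technique}

Following \cite{DMSVZ19}, a query $q$ is \emph{$(\calC,f)$-maintainable} if there are a $\calC$ algorithm $\calA$ and a dynamic program $\calP$ with the following property. Let $\calI$ be any structure with $n$ elements and $\le$ any linear order on its domain. If $\calP$ is started on $\calI$ with auxiliary relations $\calA(\calI,\le)$, then it holds the result of $q$ after every sequence of $j$ changes, for $0\le j\le f(n)$.

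\begin{theorem}\label{thm:muddle}
Let $q$ be almost domain independent and $(\AC[f(n)],f(n))$-maintainable, for a first-order constructible $f\colon\mathbb N\to\mathbb N$ with $f\in\bigO(n)$. Then $q$ is in \DynFO.
\end{theorem}

The case of $(\AC^1,\log n)$-maintainable queries is obtained with $f(n)=\lfloor\log n\rfloor$.

\begin{proof}
Let $\calA$ and $\calP$ be as above. Let $\ell$ be the arity of $q$, let $c$ be its constant of almost domain independence, and let $C=1+c+\ell$. Let $r\ge1$ bound the number of elements activated in one step. Since $f\in\bigO(n)$, there is an integer $b$ such that, on every domain of size $m\ge1$, algorithm $\calA$ stops within $b\cdot\min(f(m)+1,m)$ rounds. Let $s=2rbC+1$.

We apply Lemma~\ref{lem:numbers} with $\lambda=2C+1$. For $m\ge a$, let $\calI^m$ be the structure with domain $[m]$ whose relations and constants are the images under $\nu$ of those of the current input $\calI$. We first show how to obtain $q(\calI^m)$ for all $m$ with $a\le m\le Ca$, and then how to read off $q(\calI)$.\footnote{We assume $a\ge1$. If only nullary relations have been changed so far and $a=0$, the last part of the proof asks for $q(\calI^m)$ with $m\le c+\ell$, which can be hard-wired.}

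\smallskip\noindent\emph{The threads.}
After each change, and for each $m$ with $a\le m\le 2Ca$, the program starts a \emph{thread of size $m$} with its own copy of $\calI^m$. The thread has a queue of \emph{tasks}. The first tasks are the rounds of $\calA$ on the copy. Each later change, translated by $\nu$, adds one task: apply this change to the copy and update the auxiliary relations according to $\calP$. In every step, including the one in which it starts, the thread executes its next $s$ tasks, or all of them if there are fewer. It is \emph{ready} if no task is left. Its \emph{age} is the number of changes since its start. It is discarded when its age reaches $m$ or when $a$ exceeds $m$.

All this is first-order. A thread is identified by two numbers, its size and its age, so two additional columns in each relation accommodate all threads. A waiting change is stored with the age at which it arrived. A task is a first-order operation with quantifiers restricted to $[m]$, and the last round of $\calA$ is recognised by its changing nothing.

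\smallskip\noindent\emph{Some young thread is ready.}
Let $a\le m\le Ca$ and
\[
j=\min\bigl(f(m),\ \lceil a/(2r)\rceil-1\bigr).
\]
The number $a'$ of activated elements $j$ steps ago satisfies $a'\ge a-rj>a/2$. Hence $a'\le m\le 2Ca'$, and a thread of size $m$ was started in that step. It still exists, because $j<a\le m$. It has received $D+j$ tasks, where $D$ is the number of rounds of $\calA$. If $j=f(m)$, then $D\le b(j+1)$. Otherwise $a\le 2r(j+1)$, and $D\le bm\le bCa\le 2rbC(j+1)$. In both cases
\[
D+j\le s(j+1).
\]
So the queue ran empty in one of the $j+1$ steps of the thread. From then on every task was executed on arrival, and the thread is ready now. Consequently, the youngest ready thread of size $m$ has processed at most $f(m)$ changes, and it holds $q(\calI^m)$.

\smallskip\noindent\emph{The query result.}
Let $m=\min(n,a+c+\ell)$. Then $a\le m\le Ca$, and a formula finds $m$ by counting the non-activated elements up to $c+\ell$. Given an $\ell$-tuple $\bar u$ of elements, the formula extends $\nu$ injectively to the entries of $\bar u$, with values in $[m]$, and tests whether the image of $\bar u$ is in $q(\calI^m)$.

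Every such extension gives the right answer. Indeed, it extends further to an isomorphism from $\calI[M]$ to $\calI^m$, where $M$ is any set of $m$ elements that contains the activated elements and $\bar u$. This set is the whole domain or contains at least $c$ elements outside the active domain. Either way, $\bar u\in q(\calI[M])$ if and only if $\bar u\in q(\calI)$.
\end{proof}

The thread that provides the answer sees only actual inputs, in their actual order, with some inactive elements removed. So the theorem also holds relative to every class of structures that is closed under isomorphism and under removing inactive elements.

\section{Warm-up: Connectivity}\label{sec:warmup}

From now on, all input graphs have treewidth at most $k$, and $w=2k+6$. A \emph{piece} of a graph $G$ is a connected set $K$ with $|N(K)|\le w$. In particular, the components of $G$ are the pieces without neighbours. A \emph{name} of a piece $K$ is a tuple $(\bar b,x)$, where $\bar b$ lists $N(K)$ without repetition, in any order, and $x\in K$. A name determines its piece, since $K$ is the component of $x$ in $G-N(K)$.

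\begin{proposition}\label{prop:pieces}
For graphs of treewidth at most $k$, a dynamic program can maintain the relations
\[
P_j=\{(\bar b,x,y)\mid |\bar b|=j\text{ and }(\bar b,x)\text{ names a piece that contains }y\},\qquad 0\le j\le w .
\]
\end{proposition}

With these relations, first-order formulas can quantify over pieces and test them for membership and equality.

Let $G'$ result from $G$ by inserting or deleting an edge between $u$ and $v$. In what follows, neighbours are taken in $G'$. A set that avoids $u$ and $v$ has the same incident edges in both graphs. So $G$ and $G'$ have the same pieces avoiding $u$ and $v$, with the same names. We call these pieces \emph{intact} and all others \emph{affected}. For disjoint node sets $B$ and $S$, let $\calL(B,S)$ be the set of intact pieces $L$ with
\[
L\cap(B\cup S)=\emptyset,\qquad N(L)\subseteq B\cup S,\qquad N(L)\cap S\ne\emptyset .
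\]
They are components of $G'-(B\cup S)$, and hence pairwise disjoint and non-adjacent. Let $U(B,S)$ be the union of $S$ and all pieces in $\calL(B,S)$. The following lemma is the key to all remaining results.

\begin{lemma}\label{lem:split}
Let $K$ be an affected piece of $G'$ and $B=N(K)$. Then $K=U(B,S)$ for some non-empty set $S\subseteq K$ with $|S|\le k+3$.
\end{lemma}

\begin{proof}
Take $S_0$ from Fact~\ref{fact:sep} for $G'$ and $B$, and let $S=(S_0\cup\{u,v\})\cap K$. This set is non-empty because $K$ is affected. A piece in $\calL(B,S)$ is connected, avoids $B$ and has a neighbour in $K$, so it lies in $K$. Hence $U(B,S)\subseteq K$.

Conversely, let $L$ be a component of $G'[K\setminus S]$. It avoids $B\cup S_0\cup\{u,v\}$, its neighbours are in $B\cup S$, and one of them is in $S$ because $K$ is connected. To see that $L\in\calL(B,S)$, it remains to count its neighbours. Those outside $S_0\cup\{u,v\}$ belong to $B$ and lie in the same component of $G'-S_0$ as $L$. Therefore
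\[
|N(L)|\le (k+1)+2+|B|/2\le (k+3)+w/2=w. \qedhere
\]
\end{proof}

\begin{proofof}{Proposition~\ref{prop:pieces}}
Initially, the pieces are the singletons. After a change, the program keeps the intact pieces and drops the others. Then, for all disjoint $B$ and $S$ with $|B|\le w$ and $1\le|S|\le k+3$, it adds $U(B,S)$ if this set is connected and has neighbourhood $B$. By Lemma~\ref{lem:split}, it thus obtains exactly the pieces of $G'$.

The set $U(B,S)$ and its neighbourhood are first-order definable from the old relations. To test connectivity, join two nodes of $S$ if they are adjacent in $G'$ or are neighbours of a common piece in $\calL(B,S)$. Then $U(B,S)$ is connected if and only if this graph on $S$ is connected. As $|S|$ is bounded, the test is first-order.
\end{proofof}

\section{MSO Queries}\label{sec:mso}

\begin{theorem}\label{thm:mso}
Let $\varphi$ be an \MSO{} sentence and $k\in\mathbb N$. The query whether $G\models\varphi$ is in \DynFO{} for graphs $G$ of treewidth at most $k$.
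\end{theorem}

The plan is to store a type with every piece. By Lemma~\ref{lem:split}, an affected piece consists of a bounded set of nodes and of pieces whose types are known. There may be many of these pieces, but it suffices to count them up to a constant, which first-order logic can do.

\subsection{A composition lemma}

Let $\bar z$ be a tuple of distinct nodes of a graph $H$. We call $H$ the \emph{sum along $\bar z$} of a family of subgraphs, its \emph{parts}, if $H$ is their union and different parts share only nodes of $\bar z$. Let $\bar X$ be a tuple of node sets of $H$. The \emph{kind} of a part $F$ consists of the set of positions $j$ such that $z_j$ is in $F$, together with the type of $F$ with respect to the restrictions of $\bar z$ and $\bar X$ to $F$. Two numbers \emph{agree up to $t$} if they are equal or both at least $t$.

\begin{lemma}\label{lem:comp}
For all $d$ and $\ell$ there is a number $\theta$ with the following property. Let $H$ and $H'$ be sums along tuples $\bar z$ and $\bar z'$ of the same length, at most $\ell$, and let $\bar X$ and $\bar X'$ be tuples of $i\le d$ node sets of $H$ and $H'$. If, for each kind, the numbers of parts of this kind in $H$ and $H'$ agree up to $\theta$, then $\tp(H,\bar z,\bar X)=\tp(H',\bar z',\bar X')$.
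\end{lemma}

\begin{proof}
Let $T$ bound the number of kinds. We show by downward induction on $i$ that agreement up to $T^{d-i}$ suffices, so that we can take $\theta=T^d$. For $i=d$, each statement recorded in the type holds in a sum if and only if it is witnessed in some part. So it only matters which kinds occur.

Let $i<d$ and $t=T^{d-i-1}$. By symmetry, it suffices to find, for each node set $X$ of $H$, a node set $X'$ of $H'$ with $\tp(H,\bar z,\bar X,X)=\tp(H',\bar z',\bar X',X')$. Consider a kind $\kappa$. The parts of $H$ of kind $\kappa$ fall into at most $T$ classes according to their \emph{new kind}, that is, their kind with respect to $(\bar X,X)$. We divide the parts of $H'$ of kind $\kappa$ into corresponding classes whose sizes agree with these up to $t$. If both sums have equally many such parts, we copy the sizes. Otherwise both have at least $Tt$, and some class of $H$ has size at least $t$. We then copy the sizes truncated at $t$ and put all remaining parts into the counterpart of that class.

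By the definition of types, each part of $H'$ has a subset that gives it the new kind of its class. If the part contains $z'_j$, then this subset contains $z'_j$ exactly if $z_j\in X$, since the new kind records this. So the subsets agree on shared nodes and are the restrictions of a single set $X'$. Summing over all $\kappa$, the numbers of parts of each new kind agree up to $t$, and the induction hypothesis applies.
\end{proof}

\subsection{The dynamic program}

For a piece $K$ of $G$, let $G_K$ be the graph with node set $K\cup N(K)$ and all edges of $G$ that have an end in $K$.

\begin{proofof}{Theorem~\ref{thm:mso}}
Let $\varphi$ be in the form of Section~\ref{sec:prelim}, with $d$ quantifiers, and take $\theta$ from Lemma~\ref{lem:comp} for $\ell=w+k+3$. The program maintains the pieces by Proposition~\ref{prop:pieces}. With each name $(\bar b,x)$ of a piece $K$ it stores $\tp(G_K,\bar b)$, using one relation for each type and each length of $\bar b$. Initially, every piece has the type of a single node without edges.

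An intact piece $L$ keeps its types, because $G'_L=G_L$. Let $(\bar b,x)$ name an affected piece $K$ of $G'$, and let $B=N(K)$. The update formula existentially quantifies a set $S\subseteq K$ of at most $k+3$ nodes with $K=U(B,S)$, which exists by Lemma~\ref{lem:split}. Let $\bar z$ consist of $\bar b$ followed by the nodes of $S$. For every such $S$, the graph $G'_K$ is the sum along $\bar z$ of the following parts:
\begin{itemize}
\item the graphs $G_L$ for $L\in\calL(B,S)$, whose kinds can be read from the stored relations;
\item the \emph{centre}, with node set $B\cup S$ and those edges of $G'[B\cup S]$ that have an end in $S$. It has bounded size, so its kind is given by a quantifier-free formula.
\end{itemize}
The formula counts the parts of each kind up to $\theta$. By Lemma~\ref{lem:comp}, a fixed finite table translates these counts into $\tp(G'_K,\bar z)$, and thus into $\tp(G'_K,\bar b)$.

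Finally, $G'$ is the sum along the empty tuple of its components, whose types are now known. Counting them in the same way yields $\tp(G')$, which tells whether $G'\models\varphi$.
\end{proofof}

After each step, the auxiliary relations depend only on the current graph, and their arity is at most $2k+8$ for every $\varphi$. As observed in \cite{DMSVZ19}, the theorem carries over to guarded second-order logic, which is no more expressive than \MSO{} on graphs of bounded treewidth~\cite{Cou94}.

\section{MSO Optimisation Problems}\label{sec:opt}

An \emph{optimal solution} for an \MSO{} formula $\varphi(X_1,\dots,X_e)$ is a tuple of node sets that satisfies $\varphi$ and minimises $\sum_i|X_i|$. Theorem~7.1 of \cite{DMSVZ19} states that an optimal solution can be maintained in \DynFO{} for graphs of bounded treewidth. This needs a proviso on \emph{isolated} nodes, that is, nodes outside the active domain. Let $\varphi(X)$ say that $X$ contains an isolated node, and insert one edge into an empty graph with at least four nodes. An optimal solution is then a single isolated node. But if the auxiliary relations start empty, they are invariant under all permutations of the isolated nodes, so they cannot single one out. The statement becomes true if either the isolated nodes or their symmetry is removed.

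\begin{theorem}\label{thm:opt}
Let $\varphi(X_1,\dots,X_e)$ be an \MSO{} formula and $k\in\mathbb N$. For graphs of treewidth at most $k$, a dynamic program can maintain an optimal solution, or report that there is none,
\begin{enumerate}
\item[(a)] from empty auxiliary relations, if $\varphi$ is evaluated on the graph without its isolated nodes;
\item[(b)] for the whole graph, if a linear order on the domain is given initially.
\end{enumerate}
\end{theorem}

Part (a) puts minimum vertex cover and minimum dominating set into \DynFO; for the latter, one adds all isolated nodes to the solution. For the proof, we store a cheapest partial solution for each piece and type. Since first-order logic cannot add the costs of many pieces, we also store the sums that will be needed.

\begin{proofof}{Theorem~\ref{thm:opt}}
We extend the program for Theorem~\ref{thm:mso} and keep its notation. Lemma~\ref{lem:numbers} provides arithmetic up to any fixed multiple of $a$. It also orders the activated nodes, and we resolve all choices lexicographically. We begin with (a) and disregard isolated nodes.

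\smallskip\noindent\emph{Auxiliary data.}
A \emph{colouring} is a tuple $\bar X$ of $e$ node sets, and its \emph{cost on $K$} is $\sum_i|X_i\cap K|$. For each piece $K$, each list $\bar b$ of its neighbours and each type $\tau$, the program stores a colouring $\bar X$ with $\tp(G_K,\bar b,\bar X)=\tau$ and least cost on $K$, if there is one, together with this cost. For a set $\Phi$ of types, let $c(K,\bar b,\Phi)$ be the least of these costs for $\tau\in\Phi$, or $0$ if there is none. The program also stores the \emph{totals} $\sum_K c(K,\bar b,\Phi)$, where $K$ ranges over the pieces whose neighbours are listed by $\bar b$. A total of $0$ is represented by the absence of an entry.

The pieces in one total are disjoint. So a total is at most $ea$, and at most two of its pieces are affected, both before and after a change. Intact pieces keep their data. Once the data of the affected pieces is known, at most two subtractions and two additions correct each total.

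\smallskip\noindent\emph{Affected pieces.}
Write an affected piece as $K=U(B,S)$, and view $G'_K$ as a sum as before. A \emph{description} consists of a colouring of $B\cup S$, a set $\Phi$ of kinds, and distinct \emph{exceptional} pieces from $\calL(B,S)$, each labelled with a kind, at most $\theta$ for each kind. It gives each exceptional piece its stored colouring of that kind, and each other piece in $\calL(B,S)$ its cheapest stored colouring with a kind in $\Phi$. It is \emph{valid} if these colourings exist and agree with the colouring of $B\cup S$. In that case it describes a colouring of $G'_K$.

For every colouring of $G'_K$, some valid description yields the same type at no greater cost. To see this, keep the colouring of $B\cup S$. For each kind, make $\theta$ of the pieces of this kind exceptional, or all of them if there are fewer, and let $\Phi$ be the set of kinds of the remaining pieces. This description is valid, because it uses only kinds that occurred before, and kinds record the colours of marked nodes. No piece becomes more expensive. The old and new numbers of parts of each kind agree up to $\theta$, so the type is preserved by Lemma~\ref{lem:comp}.

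Formulas can quantify over descriptions. Validity, the described colouring and, by Lemma~\ref{lem:comp}, its type are first-order definable. So is its cost. Indeed, let $B'\subseteq B\cup S$ meet $S$. The non-exceptional members of $\calL(B,S)$ with neighbourhood $B'$ are all the pieces of $G$ with this neighbourhood in $G$, apart from the boundedly many that are exceptional or meet $B\cup S\cup\{u,v\}$. Their joint cost is therefore an old total minus boundedly many old costs. It remains to sum over the boundedly many $B'$ and to add the costs on $S$ and on the exceptional pieces. Hence the program can select a cheapest valid description for each type.

\smallskip\noindent\emph{The solution.}
After updating the totals, the program treats $G'$ in the same way, as the sum of its components along the empty tuple. It selects a cheapest valid description whose type makes $\varphi$ true. This proves (a).

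For (b), the isolated nodes take part in this last step as further components, and the given order resolves choices among them. All non-exceptional isolated nodes get the same colours, at a cost of some $p\le e$ each. So a description has cost $pn+y$, where $y$ is an integer with $|y|\le\gamma a$ for a constant $\gamma$. The program computes $y$ as before, with the help of a counter for the size of the active domain. A comparison of two such costs has the same outcome for all $n>2\gamma a$, so $n$ can be replaced by $\min(n,2\gamma a+1)$. To know this number, the program pairs each newly created number with the next node in the given order, as long as there is one.
\end{proofof}

\section{Conclusion}

We have reproved the two central results of \cite{DMSVZ19}. The muddling theorem needs only one simulation, once domain sizes are tied to the number of activated elements. The dynamic version of Courcelle's Theorem needs no simulation at all. Although a single change can ruin a tree decomposition, each piece of the new graph consists of a bounded number of nodes and of pieces of the old graph. It would be interesting to know which other applications of muddling can be replaced by storing all fragments of a suitable kind.

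\end{document}
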